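\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\macb}[1]{\smallskip\noindent\textbf{\textsf{#1}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\acc}{C \mathrel{{+}{=}} AB}

\title{Red-Blue Pebbling by Counting One Operand:\\
A Short Proof of the I/O Lower Bound\\
for Matrix-Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwasniewski et al.\ state that multiplying an $m\times k$ matrix by a
$k\times n$ matrix with $S$ words of fast memory takes at least
$2mnk/\sqrt S+mn$ loads and stores. We give a short proof of this bound and
correct its range. The key idea is to cut the execution into phases that each
use $S$ distinct entries of $A$. These entries cancel the contents of fast
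memory, so that no optimization problem has to be solved. For $\acc$ this
proves the bound in a few lines, for all dimensions. For $C=AB$, the setting of
the original statement, the bound is false without a condition on $k$: it has
counterexamples for every $k\le 2\sqrt S-8$. We prove it, with its exact
additive term and with recomputation allowed, for every $k\ge 4\sqrt S+1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Matrix-matrix multiplication (MMM) is the model problem for lower bounds on
data movement, and the arguments developed for it are routinely carried over to
other kernels. It is therefore useful to have its sharpest bound with the
plainest possible proof.

The bound took almost four decades to reach its present form. Hong and
Kung~\cite{hk} found the order of growth $mnk/\sqrt S$. Irony et al.~\cite{itt}
obtained an explicit constant, and Dongarra et al.~\cite{dongarra} raised it.
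Smith et al.~\cite{smith} reached the optimal constant~$2$, and theirs is the
simplest proof of that constant that we know. Finally, the main theorem of
Kwasniewski et al.~\cite[Theorem~1]{cosma} asserts that every pebbling of the
graph of $C=AB$ has I/O cost
\begin{equation}
\label{eq:main}
Q\ \ge\ \frac{2mnk}{\sqrt S}+mn .
\end{equation}

Two difficulties remain. First, both proofs of the constant~$2$ pass through a
constrained nonlinear maximization, followed by a second optimization over a
free parameter. Second, \eqref{eq:main} \emph{is not true in the stated
generality}. For $S=100$, $m=n=26$ and $k=7$ it demands more than $1622$
operations, whereas $1222$ suffice (\S\ref{sec:attain}).

In this work we choose the phases of the execution in a way that removes both
optimizations. The same choice yields \eqref{eq:main} for $C=AB$ under a
condition on $k$ that is necessary up to a factor of about two
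(Table~\ref{tab:intro}). Our contributions are:
\begin{itemize}
\item A proof of \eqref{eq:main} for $\acc$ and all $m,n,k,S$, which takes one
  paragraph after two elementary lemmas (\S\ref{sec:acc}).
\item A one-page proof of \eqref{eq:main} for $C=AB$, in the model
  of~\cite{cosma}, for all $m,n,S$ and all $k\ge4\sqrt S+1$
  (\S\ref{sec:phases}, \S\ref{sec:product}).
\item Counterexamples to \eqref{eq:main} for $C=AB$ and every
  $k\le2\sqrt S-8$ (\S\ref{sec:attain}). We do not decide \eqref{eq:main}
  between the two thresholds, where we prove only $Q\ge 2mnk/\sqrt S$.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
 & \textbf{Smith et al.~\cite{smith}}
 & \textbf{Kwasniewski et al.~\cite{cosma}} & \textbf{This work}\\
\midrule
Phases count & loads & loads and stores & distinct entries of $A$\\
Optimized over & shape, phase length & shape, phase length & nothing\\
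$\acc$ & $F+mn-2S$ & --- & $F+mn$\\
$C=AB$ & $F-2S$ & $F+mn$ (fails for small $k$)
 & $F+mn$ if $k\ge4\sqrt S+1$\\
\bottomrule
\end{tabular}
\caption{Lower bounds on $Q$ when the result must end in slow memory. Here
$F=2mnk/\sqrt S$.}
\label{tab:intro}
\end{table}

\section{Background}

\subsection{Machine Model}

We use the red-blue pebble game~\cite{hk} on a computational directed acyclic
graph (CDAG). At the start, the inputs carry blue pebbles and there are no
other pebbles. At the end, all outputs must carry blue pebbles. A \emph{load}
adds a red pebble to a blue vertex, and a \emph{store} adds a blue pebble to a
red vertex. A \emph{computation} adds a red pebble to a non-input vertex all of
whose parents are red. Pebbles may be removed freely, and at no time may more
than $S$ vertices be red. A vertex may be computed any number of times. The
\emph{I/O cost} $Q$ is the number of loads and stores.

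\subsection{Computation Model}

The CDAG of $C=AB$ is that of~\cite[\S5.1]{cosma}. Its inputs are $A(i,t)$ and
$B(t,j)$, and its other vertices are the $mnk$ \emph{partial sums} $C(i,j,t)$,
where $1\le i\le m$, $1\le j\le n$, $1\le t\le k$. The parents of $C(i,j,t)$
are $A(i,t)$, $B(t,j)$ and, if $t>1$, $C(i,j,t-1)$. The outputs are the
vertices $C(i,j,k)$. The CDAG of $\acc$ has in addition an input $C(i,j,0)$ as
a parent of each $C(i,j,1)$. We call a pair $(i,j)$ a \emph{cell}.

\subsection{State-of-the-Art Proofs}

Smith et al.~\cite{smith} cut the execution after every $R$ loads. By the
Loomis--Whitney inequality~\cite{lw}, a phase that uses $a$, $b$ and $c$
entries of the three matrices performs at most $\sqrt{abc}$ multiplications.
They maximize this quantity subject to $a+b+c\le S+R$, discard the incomplete
last phase, and optimize over $R$. Passing from $\acc$ to $C=AB$ then costs
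them the term $mn$.

The proof in~\cite{cosma} develops $X$-partitions, reuse sets and computational
intensity, and treats greedy and non-greedy schedules separately. For the
latter~\cite[Lemma~6]{cosma}, it counts an earlier partial sum for every cell
that a subcomputation touches. The first product of a cell has no such
predecessor, and our counterexample exploits this.

\section{High-Level Description}

Suppose that a phase uses exactly $a=S$ entries of $A$. It needs $S+b+c$
operands, of which at most $S$ are already in fast memory, so it performs at
least $b+c$ loads. It also performs at most
$\sqrt{Sbc}\le\frac12\sqrt S\,(b+c)$ multiplications. This is the entire
argument for $\acc$.

For $C=AB$, a cell that starts in the phase costs no load. To count such cells
we look at fast memory at \emph{both} ends of the phase. A cell in the first
half of its summation is normally still there at the end, and a cell in the
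second half was normally there at the beginning. There are two exceptions. A
cell may pass through slow memory, which costs a store and a load. Or it may
complete a whole half of its summation within the phase, which for large $k$
uses so many inputs that the cell pays for itself.

\section{Arbitrary Pebblings: Two Lemmas}

Fix a pebbling of either CDAG. We first dispose of recomputation.

\begin{lma}
\label{lma:updates}
For each partial sum $C(i,j,t)$ one can select a move that computes it, called
the \emph{update} $(i,j,t)$, such that the following holds for all $t<k$.
Update $(i,j,t)$ precedes update $(i,j,t+1)$, and the red pebble that the
latter finds on $C(i,j,t)$ was placed either by update $(i,j,t)$ or by a load.
\end{lma}

\begin{proof}
Select any computation of $C(i,j,k)$ and proceed downwards in $t$. If the
pebble that update $(i,j,t+1)$ finds on $C(i,j,t)$ was placed by a computation,
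select that computation. Otherwise select the first computation of $C(i,j,t)$,
which precedes every load of this vertex.
\end{proof}

If the pebble was placed by a load, we call $C(i,j,t)$ \emph{spilled}. A
spilled vertex is stored at least once and loaded at least once. We list the
$mnk$ updates in order of time. A \emph{phase} is a nonempty interval of this
list. It begins just after the preceding update (or at the start of the game)
and ends just after its own last update.

\begin{lma}
\label{lma:count}
Let $U$ be a set of updates that uses $a\le S$ entries of $A$, $b$ entries of
$B$, and $c$ cells. Let $f$ be the number of cells that receive at least
$2\sqrt S$ updates from $U$. Then
\[
\frac{2|U|}{\sqrt S}\ \le\ b+\frac aS\,c-f .
\]
\end{lma}

\begin{proof}
We may assume $U\ne\emptyset$. Let $w$ denote the number of updates that a cell
receives from $U$. An ordered pair of updates $(i,j,t)$, $(i,j,t')$ of the same
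cell is determined by the entries $A(i,t)$ and $B(t',j)$, so
\begin{equation}
\label{eq:pairs}
\sum_{\text{cells}}w^2\le ab .
\end{equation}
Now sum the identity
\[
\frac{2w}{\sqrt S}=\frac{w^2}{a}+\frac aS-\frac{(w-a/\sqrt S)^2}{a}
\]
over the $c$ cells. The last fraction is nonnegative. If $w\ge2\sqrt S$, it is
at least $S/a\ge1$, because $a/\sqrt S\le\sqrt S$.
\end{proof}

\section{Tight I/O Lower Bounds for MMM}

\begin{thm}[Sequential I/O lower bound]
\label{thm:main}
Let $m,n,k,S$ be positive integers.
\begin{enumerate}
\item[(a)] Every pebbling of the CDAG of $\acc$ has $Q\ge 2mnk/\sqrt S+mn$, and
  every pebbling of the CDAG of $C=AB$ has $Q\ge 2mnk/\sqrt S$.
\item[(b)] If $k\ge4\sqrt S+1$, then every pebbling of the CDAG of $C=AB$ has
  $Q\ge 2mnk/\sqrt S+mn$.
\end{enumerate}
\end{thm}

The two parts are proved independently. Part~(b) needs one more lemma, on the
choice of phases.

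\subsection{Accumulation}
\label{sec:acc}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Consider $\acc$. Going backwards from the last update, cut the list into phases
that use exactly $S$ entries of $A$, except that the earliest phase may use
fewer. A phase with counts $a,b,c$ as in Lemma~\ref{lma:count} reads $a+b$
entries of $A$ and $B$. It also reads, for each of its $c$ cells, the vertex
$C(i,j,t-1)$, where $(i,j,t)$ is its first update of that cell. By
Lemma~\ref{lma:updates}, each of these $a+b+c$ vertices is red when the phase
begins or is loaded during it. At most $a$ vertices are red when it begins,
since either $a=S$ or the game has just started. So the phase performs at least
$b+c$ loads, which by Lemma~\ref{lma:count} is at least $2/\sqrt S$ per update.
This gives $2mnk/\sqrt S$ loads in total, and the outputs require $mn$ stores.
For $C=AB$ the count is the same, except that the $mn$ vertices $C(i,j,0)$,
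each counted once, are absent.
\end{proof}

\subsection{Two-Sided Phases}
\label{sec:phases}

Call an update $(i,j,t)$, and the entries $A(i,t)$ and $B(t,j)$, \emph{low} if
$t\le k/2$ and \emph{high} otherwise. A phase is \emph{admissible} if it uses
at most $S$ low entries of $A$ and at most $S$ high entries of $A$. An
admissible phase is \emph{low-full} if it uses exactly $S$ low entries of $A$,
and \emph{high-full} if it uses exactly $S$ high ones.

\begin{lma}
\label{lma:phases}
Every nonempty list of updates can be cut into admissible phases so that each
cut has a low-full phase directly before it or a high-full phase directly after
it.
\end{lma}

\begin{proof}
We use induction on the length. A single update needs no cut. Otherwise let $x$
be the first update, cut the rest of the list by induction, and let $J$ be its
first phase. If $xJ$ is admissible, replace $J$ by $xJ$, which is low-full
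whenever $J$ is. If $xJ$ is not admissible and $x$ is high, then $J$ is
high-full, and we make $x$ a phase of its own. If $xJ$ is not admissible and
$x$ is low, then $xJ$ uses $S+1$ low and at most $S$ high entries of $A$. It
therefore has a proper prefix that is admissible and low-full. Make this prefix
the first phase, and cut everything after it anew by induction.
\end{proof}

\subsection{The Product}
\label{sec:product}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Every cell has at least $(k-1)/2\ge2\sqrt S$ low updates, and at least as many
high ones. Let $V_1,\dots,V_h$ be the phases given by Lemma~\ref{lma:phases}.
Let $T_r$ be the number of inputs used by $V_r$. Let $u_r$ be the number of
inputs that are red when $V_r$ ends, so that at most $S-u_r$ partial sums are
red at that moment, and put $u_0=0$. Let $\sigma$ be the number of spilled
vertices. Phase $V_r$ loads at least $T_r-u_{r-1}$ inputs, so
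\begin{equation}
\label{eq:cost}
Q\ \ge\ \sum_{r=1}^{h}T_r-\sum_{r=1}^{h-1}u_r+2\sigma+mn .
\end{equation}

\macb{Counting cells.}
Let $a_r^\lo,b_r^\lo,c_r^\lo,f_r^\lo$ be the counts of Lemma~\ref{lma:count}
for the low updates of $V_r$, and $a_r^\hi,b_r^\hi,c_r^\hi,f_r^\hi$ those for
the high updates. No input is both low and high, so
$T_r=a_r^\lo+b_r^\lo+a_r^\hi+b_r^\hi$. Among the spilled vertices $C(i,j,t)$,
let $\sigma_r$ count those with $(i,j,t)\in V_r$, and $\sigma'_r$ those with
$(i,j,t+1)\in V_r$. Then $\sum_r\sigma_r=\sum_r\sigma'_r=\sigma$.

Take a cell with a low update in $V_r$, and let $(i,j,t)$ be its last update in
$V_r$, whether low or high. If $t<k$, then $C(i,j,t)$ is red when $V_r$ ends or
is spilled. If $t=k$, then $V_r$ contains all high updates of the cell, so the
cell is counted in $f_r^\hi$.

Symmetrically, take a cell with a high update in $V_r$, and let $(i,j,t)$ be
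its first update in $V_r$. If $t>1$, then $C(i,j,t-1)$ is red when $V_r$ begins
or is spilled. If $t=1$, then $V_r$ contains all low updates of the cell, so
the cell is counted in $f_r^\lo$. Hence
\begin{equation}
\label{eq:cells}
c_r^\lo\le(S-u_r)+\sigma_r+f_r^\hi,
\qquad
c_r^\hi\le(S-u_{r-1})+\sigma'_r+f_r^\lo .
\end{equation}

\macb{Summing up.}
Apply Lemma~\ref{lma:count} to the low and to the high updates of $V_r$, and
insert~\eqref{eq:cells}. Since $a_r^\lo/S\le1$ and $a_r^\hi/S\le1$,
\begin{align*}
\frac{2|V_r|}{\sqrt S}
&\le\Big(b_r^\lo+\frac{a_r^\lo}{S}(S-u_r)+\sigma_r+f_r^\hi-f_r^\lo\Big)
   +\Big(b_r^\hi+\frac{a_r^\hi}{S}(S-u_{r-1})+\sigma'_r+f_r^\lo-f_r^\hi\Big)\\
&=T_r-\frac{a_r^\lo}{S}\,u_r-\frac{a_r^\hi}{S}\,u_{r-1}+\sigma_r+\sigma'_r .
\end{align*}
Sum over $r$. For $1\le r<h$, the number $u_r$ is subtracted with coefficient
$(a_r^\lo+a_{r+1}^\hi)/S$, which is at least $1$ by Lemma~\ref{lma:phases}.
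Therefore, by~\eqref{eq:cost},
\[
\frac{2mnk}{\sqrt S}\ \le\ \sum_{r=1}^{h}T_r-\sum_{r=1}^{h-1}u_r+2\sigma
\ \le\ Q-mn. \qedhere
\]
\end{proof}

\subsection{Attainability and Range of the Lower Bound}
\label{sec:attain}

The usual blocked schedule~\cite{smith,cosma} nearly attains
Theorem~\ref{thm:main}(b). Suppose that $d=\lfloor\sqrt S\rfloor-1$ is positive
and divides $m$ and $n$. Compute each $d\times d$ block of $C$ by $k$ rank-one
updates. This uses $d^2+2d+1\le S$ red pebbles and costs $2mnk/d+mn$.

For small $k$ it is better to keep a block of $A$ in fast memory, and this
breaks the bound.

\begin{prop}
\label{prop:false}
Let $1\le k\le2\sqrt S-8$. There are arbitrarily large $m$ and $n$ for which
the CDAG of $C=AB$ has a pebbling with $Q<2mnk/\sqrt S+mn$.
\end{prop}

\begin{proof}
Put $g=\lfloor(S-2)/k\rfloor-1$. Then
\[
g>\frac{S-16}{2\sqrt S-8}-2=\frac{\sqrt S}{2}.
\]
Let $m$ be a multiple of $g$, and load $A$ in blocks of $g$ complete rows.
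While a block is red, load the columns of $B$ one at a time. For each column,
compute and store the $g$ corresponding outputs one after another, using two
red pebbles for partial sums. At most $gk+k+2\le S$ vertices are red at once,
and
\[
Q=mk+\frac mg\,nk+mn=mnk\Big(\frac1n+\frac1g\Big)+mn .
\]
For large $n$ we have $1/n+1/g<2/\sqrt S$.
\end{proof}

For $S=100$, $k=7$ and $m=n=26$ we get $g=13$ and $Q=182+364+676=1222$, while
the right side of~\eqref{eq:main} is $1622.4$. This instance satisfies the
standing assumption $S<\min\{mn,mk,nk\}$ of~\cite{cosma}.

\section{Parallel MMM}

For $p$ processors, \cite[Theorem~2]{cosma} states the per-processor bound
$\min\{2W/\sqrt S+S,\ 3W^{2/3}\}$, where $W=mnk/p$. By the inequality of
arithmetic and geometric means, this minimum is always $3W^{2/3}$. The bound
therefore does not depend on Theorem~\ref{thm:main}, and for completeness we
recall the standard argument~\cite{itt,aldaas}.

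Let the inputs start, and the outputs end, in shared memory, and charge a
processor for each word that it receives or sends. Trace each output back
through the computations that produced it. Some processor performs a set $U$ of
at least $W$ of these $mnk$ computations, using $a$ entries of $A$, $b$ entries
of $B$ and $c$ cells. It receives these $a+b$ entries and sends its last
partial sum of each cell. Inequality~\eqref{eq:pairs} does not need $a\le S$,
and with Cauchy--Schwarz it gives $|U|^2\le abc$. So the processor is charged
at least $a+b+c\ge3(abc)^{1/3}\ge3W^{2/3}$.

\section{Related Work}

\subsection{I/O Lower Bounds}

Cutting an execution into phases, and allowing each phase $S$ free operands, is
the method of Hong and Kung~\cite{hk}. Irony et al.~\cite{itt} introduced the
Loomis--Whitney inequality~\cite{lw} into the subject.
Inequality~\eqref{eq:pairs} is the familiar step in the proof of its
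three-dimensional case, and Lemma~\ref{lma:count} is a linearized form of that
case which keeps the remainder term.

The closest work is that of Smith et al.~\cite{smith}. Their model is more
permissive than the CDAG of~\cite{cosma}: it allows any order of summation and
a fast memory that is initially full. Theorem~\ref{thm:main}(a) is essentially
their result, without the term $-2S$ because fast memory starts empty, and what
we add there is the shorter proof. The schedule in
Proposition~\ref{prop:false} is their Algorithm~A with a block that spans the
inner dimension. Olivry et al.~\cite{iolb} automate the argument
of~\cite{smith} for affine programs, and Dinh et al.~\cite{dinh} recast the
phase method in terms of entropy. Both define phases by the amount of data
moved. Al Daas et al.~\cite{aldaas} determine the tight memory-independent
parallel bounds. We know of no earlier valid proof of
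Theorem~\ref{thm:main}(b).

\subsection{Phases Defined by Distinct Items}

Phases with $S$ distinct requests are standard in the competitive analysis of
paging~\cite{kmrs,fiat}. Ours are these phases, applied to the requests for a
single operand. Phases defined by the number of designated vertices computed
occur in the work of Bilardi and De Stefani~\cite{bds} on Strassen's algorithm.

\section{Conclusions}

Measuring phases by the entries of one operand gives the optimal constant for
MMM without any optimization. Measuring them separately on the two halves of
the summation also gives the additive term $mn$ for $C=AB$ when
$k\ge4\sqrt S+1$, and some condition of this order is necessary. Two questions
remain open. One is the exact threshold, which lies between roughly $2\sqrt S$
and $4\sqrt S$. The other is whether Theorem~\ref{thm:main}(b) still holds when
each cell may choose its own order of summation, which the CDAG of~\cite{cosma}
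does not permit.

\end{document}
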